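# SHORT PROOFS FOR MIXED TSIRELSON SPACES AND THEIR MODIFICATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Argyros, Deliyanni, Kutzarova and Manoussakis that, when $\theta_n^{1/n}\to1$, every block subspace of $T[(\mathcal F_n,\theta_n)_n]$ contains almost isometric copies of $\ell_\infty^N$ spanned by disjointly supported vectors. The proof uses the implicit equation for the norm and convexity, and involves no analysis of norming functionals. We also give short proofs that their space $X_{M(1),u}$ is arbitrarily distortable and that its conditional variant is hereditarily indecomposable.

## Introduction

Let $(\mathcal F_n)$ be the Schreier families and let $(\theta_n)$ be a nonincreasing null sequence in $(0,1)$. The mixed Tsirelson space $T[(\mathcal F_n,\theta_n)_n]$ of Argyros and Deliyanni [2] is the completion of $c_{00}$ under the norm satisfying
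$$\|x\|=\max\Big\{\|x\|_\infty,\ \sup_j\theta_j|x|_j\Big\},\qquad |x|_j=\sup\sum_l\|E_lx\|. \tag{1}$$
The last supremum is over the $\mathcal F_j$-*admissible* families $(E_l)$, that is, successive sets whose minima form a member of $\mathcal F_j$. If the sets are only required to be disjoint, the family is called $\mathcal F_j$-*allowable*. Using allowable families for all $j$ gives the modified space $T_M[(\mathcal F_n,\theta_n)_n]$. Using them only for $j\le s$ gives the boundedly modified space $T_{M(s)}[(\mathcal F_n,\theta_n)_n]$.

Argyros, Deliyanni, Kutzarova and Manoussakis [3, Theorem 1.6] proved that, for regular $(\theta_n)$ with $\theta_n^{1/n}\to1$, the space $c_0$ is finitely disjointly representable in every block subspace of $T[(\mathcal F_n,\theta_n)_n]$. They deduced that this space is totally incomparable with its modifications. They also constructed an arbitrarily distortable boundedly modified space [3, Theorem 2.18] and a hereditarily indecomposable variant of it [3, Corollary 3.4]. Our main purpose is to reprove the first theorem, which is done in Section 1. Sections 2 and 3 treat the other two. We do not revisit the reflexivity results of [3].

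The proofs in [3] rest on a "basic inequality", which transfers the action of a functional on a rapidly increasing sequence to the unit vector basis by induction along an analysis of the functional. The $c_0$ theorem further requires nested trees of special convex combinations. We use neither device.

The idea of Section 1 is as follows. Split the supremum in (1) into small and large $j$. A bound on the terms with large $j$ survives convex combinations. The terms with small $j$ are bounded, after a suitable averaging, by a fixed fraction of the previous norm. Repeated averaging therefore brings the norm down to the bound for large $j$. We apply this to the sum of $N$ sequences which are normed on disjoint ranges of $j$, and none of which loses norm under averaging. The averaged sum has norm about $1$, and so has each of its $N$ parts.

In Sections 2 and 3 we estimate whole families of disjoint functionals at once. Expanding such a family a bounded number of times then replaces the basic inequality.

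Several ingredients are not new, although we prove them all.

- Special convex combinations and rapidly increasing sequences come from [2], [6] and [12], and repeated averages from [5].
- Lemma 1.3 is James's blocking argument [7] for Schreier families; compare [4] and [11]. Lemma 1.5 is essentially [3, Lemma 1.13].
- Interlacing vectors that are normed by different weights is the idea of [3]. See [8] for Schlumprecht's space and [10] for later layered constructions.
- The counting in Lemma 2.2 occurs in [4]; see [9, Section 2.1]. Functionals are cut at a bounded depth in [3, Proposition 1.21] and in [9].
- The dependent sequences of Section 3 are those of Gowers and Maurey [6], as adapted in [2] and [3].

Distortion theorems for other classes of these spaces are in [1], [4] and [9].

## 1. Mixed Tsirelson spaces and $c_0$

### A. Preliminaries

Scalars are real, and $\operatorname{ran}x$ is the smallest interval containing $\operatorname{supp}x$. Vectors are called admissible or allowable when their supports are. The family $\mathcal F_0$ consists of the sets with at most one element. The family $\mathcal F_{n+1}$ consists of the unions $A_1\cup\dots\cup A_d$ with $A_i\in\mathcal F_n$ and $d\le A_1<\dots<A_d$. These families increase with $n$, are hereditary and spreading, and satisfy $\mathcal F_m[\mathcal F_n]=\mathcal F_{m+n}$. An $\mathcal F_n$-*combination* of a block sequence is a convex combination of an $\mathcal F_n$-admissible subfamily of it.

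Put $\mathcal G_0=\mathcal F_0$. Let $\mathcal G_{n+1}$ consist of $\emptyset$ and all sets $A$ which are unions of at most $\min A$ members of $\mathcal G_n$. Then $\mathcal F_n\subset\mathcal G_n\subset\mathcal G_{n+1}$, and an immediate induction on $m$ gives:
$$\text{if }A\in\mathcal G_m,\text{ and }A_p\in\mathcal G_n,\ A_p\subset[p,\infty)\text{ for each }p\in A,\text{ then }\bigcup_{p\in A}A_p\in\mathcal G_{m+n}. \tag{2}$$
In particular, $\mathcal G_m$ is hereditary and stable under moving points to the right. (In fact $\mathcal G_n=\mathcal F_n$ by [3, Lemma 1.2], but we do not need this.)

**1.1 Definition.** Let $(x_k)$ be a block sequence. A set $B$ of indices is $n$-*small* if $\{\max\operatorname{supp}x_k:k\in B\}\in\mathcal G_n$. An $\mathcal F_n$-combination $\sum a_kx_k$, $n\ge1$, is an $(n,\varepsilon)$-*average* if $\sum_{k\in B}a_k\le\varepsilon$ for every $(n-1)$-small $B$.

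The coefficients of an $(n,\varepsilon)$-average are at most $\varepsilon$. Smallness will always be checked by the following consequence of (2).

**(S)** *If $k\mapsto p_k$ is an injection of $B$ into a member of $\mathcal G_n$, and $p_k\le\max\operatorname{supp}x_k$ for all $k\in B$, then $B$ is $n$-small.*

**1.2 Lemma.** *Let $(x_k)$ be a block sequence and $q_k=\min\operatorname{supp}x_k$. Suppose that $q_{k+1}\ge2\max\operatorname{supp}x_k$ for all $k$. For every $n\ge1$ there is an $(n,n/q_1)$-average $\sum_{k=1}^da_kx_k$ with $a_1\ge\dots\ge a_d>0$.*

*Proof.* We use induction on $n$, adding the requirements $a_1=q_1^{-n}$ and $a_d\ge q_d^{-n}$. For $n=1$ take the mean of $x_1,\dots,x_{q_1}$.

To pass to $n+1$, apply the hypothesis to successive tails to obtain consecutive averages $v_1<\dots<v_{q_1}$ of order $n$, and take their mean. This is an $\mathcal F_{n+1}$-combination. The added requirements show that its coefficients are nonincreasing, and they persist.

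Let $B$ be a nonempty $n$-small set of the indices used. Suppose that its first element $k$ occurs in $v_s$, and put $P=\max\operatorname{supp}x_k$. Then $B$ is a union of at most $P$ sets which are $(n-1)$-small. For $t>s$ we have $\min\operatorname{supp}v_t\ge2^{t-s}P$, so $B$ has mass at most $n2^{s-t}$ in $v_t$. Its mass in the mean is therefore at most $(1+n)/q_1$. $\square$

Thus every block sequence admits a block sequence of $(n,\varepsilon)$-averages, for all $n$ and $\varepsilon$.

**1.3 Lemma.** *Suppose that a norm on $c_{00}$ satisfies $\|\sum x_k\|\ge\delta_r\sum\|x_k\|$ for all $r$ and all $\mathcal F_r$-admissible $(x_k)$, where $\limsup\delta_r^{1/r}=1$. Let $(z_k)$ be a normalized block sequence, $n\ge1$ and $0<\eta<1$. There are $c>0$ and a block sequence $(u_k)$ of convex combinations of $(z_k)$ such that $\|u_k\|\le c$, while every $\mathcal F_n$-combination of $(u_k)$ has norm at least $(1-\eta)c$.*

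*Proof.* Let $c_r(q)$ be the infimum of the norms of the $\mathcal F_r$-combinations of $(z_k)$ supported in $[q,\infty)$, and let $c_r=\sup_qc_r(q)$. Then $\delta_r\le c_r\le1$. If $c_{r+n}\le(1-\eta)c_r$ for all $r$, then $\delta_r\le(1-\eta)^{\lfloor r/n\rfloor}$, contrary to the hypothesis. So there are $r$, $c>c_r$ and $q$ with $c_{r+n}(q)>(1-\eta)c$.

Choose successive $\mathcal F_r$-combinations $u_k$ of $(z_k)$, supported in $[q,\infty)$, with $\|u_k\|\le c$. Every $\mathcal F_n$-combination of $(u_k)$ is an $\mathcal F_{r+n}$-combination of $(z_k)$. $\square$

Taking $\eta=1/2$ and averaging the vectors $u_k/c$, we obtain the following for such a norm.

**(A)** *For all $n$ and $\varepsilon$, every block subspace contains, arbitrarily far out, a vector of norm at least $1/2$ which is an $(n,\varepsilon)$-average of vectors of norm at most $1$.*

### B. The main theorem

**1.4 Theorem.** *Let $(\theta_n)$ be a nonincreasing null sequence in $(0,1)$ with $\limsup\theta_n^{1/n}=1$. For every $N$ and $\varepsilon>0$, every block subspace $Y$ of $T[(\mathcal F_n,\theta_n)_n]$ contains disjointly supported vectors $y_1,\dots,y_N$ which are $(1+\varepsilon)$-equivalent to the unit vector basis of $\ell_\infty^N$.*

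The condition $\theta_{m+n}\ge\theta_m\theta_n$ of [3] is not needed. The basis is $1$-unconditional, and Lemma 1.3 applies with $\delta_r=\theta_r$. The norms $|\cdot|_j$ increase with $j$ and satisfy $|x|_j\le\min\{\|x\|/\theta_j,\|x\|_{\ell_1}\}$.

**1.5 Lemma.** *If $x=\sum a_kx_k$ is a $(j+1,\delta\theta_j)$-average and $\|x_k\|\le C$ for all $k$, then $|x|_j\le(1+\delta)C$.*

*Proof.* Let $(E_l)$ be $\mathcal F_j$-admissible, and let $B$ be the set of $k$ for which at least two of the $E_l$ meet $\operatorname{supp}x_k$. For $k\in B$, some $\min E_l$ lies in $\operatorname{ran}x_k$. So $B$ is $j$-small by (S). The sum $\sum_l\|E_lx_k\|$ is at most $C$ for $k\notin B$ and at most $C/\theta_j$ for $k\in B$. Multiply by $a_k$ and add. $\square$

The next lemma is the main point of the proof.

**1.6 Lemma.** *Fix $j$ and $N$, and put $\nu(x)=\max\{\|x\|_\infty,\sup_{i>j}\theta_i|x|_i\}$. There is an integer $M$ with the following property. If $\beta\ge1$ and $(w_k)$ is a block sequence with $\|w_k\|\le N$ and $\nu(w_k)\le\beta$ for all $k$, then some $\mathcal F_M$-combination of $(w_k)$ has norm at most $\beta$.*

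*Proof.* Choose $\delta>0$ with $\rho=(1+\delta)\theta_1<1$, and $s$ with $\rho^sN\le1$. By (1),
$$\|x\|\le\max\{\nu(x),\theta_1|x|_j\}.$$
Suppose that a block sequence satisfies $\nu\le\beta$ and $\|\cdot\|\le C$, and pass to a block sequence of its $(j+1,\delta\theta_j)$-averages. The new sequence satisfies $\nu\le\beta$ by convexity. Hence it satisfies $\|\cdot\|\le\max\{\beta,\rho C\}$ by Lemma 1.5. After $s$ such steps, starting from $(w_k)$, we have $\mathcal F_{s(j+1)}$-combinations of norm at most $\max\{\beta,\rho^sN\}=\beta$. Take $M=s(j+1)$. $\square$

**1.7 Lemma.** *Given $Y$, $j$, $M$ and $0<\eta<1$, there are $j'>j$ and a block sequence $(x_k)$ in $Y$ such that:*

(a) *$\|x_k\|\le1$ and $|x_k|_j\le2$ for all $k$;*

(b) *$\theta_i|x_k|_i\le\eta$ for all $i>j'$ and all $k$;*

(c) *every $\mathcal F_M$-combination of $(x_k)$ has norm at least $1-\eta$.*

*Proof.* By (A) and Lemma 1.5, for each $i$ there are unit vectors $z\in Y$, arbitrarily far out, with $|z|_i\le4$. Choose inductively a normalized block sequence $(z_k)$ in $Y$ and integers $i_1<i_2<\cdots$ with
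$$|z_k|_{i_k}\le4,\qquad\|z_k\|_{\ell_1}\le\theta_{i_{k+1}}^{-1/2}.$$
Then $\theta_i|z_k|_i\le4\sqrt{\theta_i}$ unless $i_k<i\le i_{k+1}$. For a given $i$ this exception occurs for at most one $k$, and there $\theta_i|z_k|_i\le1$. So every convex combination $v$ of $(z_k)$ with coefficients at most $\gamma$ satisfies
$$\theta_i|v|_i\le4\sqrt{\theta_i}+\gamma\qquad\text{for all }i. \tag{3}$$

Apply Lemma 1.3 with $n=M+j+1$ to get $c$ and $(u_k)$. Let $\gamma=\min\{\theta_j,\eta c/2\}$, let $(v_k)$ be successive $(j+1,\gamma)$-averages of $(u_k)$, and put $x_k=v_k/c$. Lemma 1.5 gives (a), and the choice of $(u_k)$ gives (c). Finally, (3) applies to each $v_k$, and gives (b) for any $j'>j$ with $4\sqrt{\theta_{j'}}\le\eta c/2$. $\square$

**Proof of Theorem 1.4.** Fix $0<\eta<1$ and $j_0$ with $2\theta_{j_0}\le\eta$. Let $\nu$ and $M$ be given by Lemma 1.6 for $j_0$ and $N$. For $r=1,\dots,N$ in turn, apply Lemma 1.7 with $j=j_{r-1}$ to obtain $j_r>j_{r-1}$ and a sequence $(x^r_k)_k$. Passing to subsequences, we may assume that
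$$x^1_1<\dots<x^N_1<x^1_2<\dots<x^N_2<\cdots.$$
Put $w_k=x^1_k+\dots+x^N_k$. Then $\|w_k\|\le N$ and $\|w_k\|_\infty\le1$.

Let $i>j_0$. By (a) and (b), $\theta_i|x_k^r|_i\le\eta$ unless $j_{r-1}<i\le j_r$. This exception occurs for at most one $r$, and there $\theta_i|x_k^r|_i\le1$. Hence $\nu(w_k)\le1+N\eta$.

By Lemma 1.6, some $\mathcal F_M$-combination $\sum a_kw_k$ has norm at most $1+N\eta$. Put $y_r=\sum_ka_kx^r_k$. These vectors lie in $Y$, have disjoint supports, and add up to $\sum a_kw_k$. Since $\mathcal F_M$ is spreading, $y_r$ is an $\mathcal F_M$-combination of $(x^r_k)_k$. So $\|y_r\|\ge1-\eta$ by (c). Unconditionality now gives
$$(1-\eta)\max_r|\lambda_r|\le\Big\|\sum_r\lambda_ry_r\Big\|\le(1+N\eta)\max_r|\lambda_r|$$
for all scalars $\lambda_r$. It remains to take $\eta$ small. $\square$

### C. Comparison with the modified spaces

**1.8 Corollary.** *For $(\theta_n)$ as in Theorem 1.4, the space $T[(\mathcal F_n,\theta_n)_n]$ is totally incomparable with $T_M[(\mathcal F_n,\theta_n)_n]$ and with each $T_{M(s)}[(\mathcal F_n,\theta_n)_n]$.*

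*Proof.* Otherwise a gliding hump argument gives equivalent block sequences $(x_k)$ in the first space and $(x_k')$ in the modified one. Apply Theorem 1.4, with $\varepsilon=1$, in the span of $(x_k)_{k\ge N}$. The corresponding vectors $y_1',\dots,y_N'$ are disjointly supported in $[N,\infty)$, and are equivalent to the basis of $\ell_\infty^N$ with a constant independent of $N$. They form an $\mathcal F_1$-allowable family, so $\|\sum y_r'\|\ge\theta_1\sum\|y_r'\|$. This is impossible for large $N$. $\square$

## 2. Distortion of $X_{M(1),u}$

We use the parameters of [3], writing $n_j$ for their $k_j$. Thus $m_1=2$, $n_1=1$, and for $j\ge2$,
$$m_j>m_{j-1}^{m_{j-1}},\qquad2^{t_j}\ge m_j^2,\qquad n_j=t_j(n_{j-1}+1)+1.$$
The space $X_{M(1),u}=T_{M(1)}[(\mathcal F_{n_j},1/m_j)_j]$ is normed by the smallest set which contains the *unit functionals* $\pm e_i^*$ and is closed under the operations $(f_l)\mapsto m_j^{-1}\sum f_l$. Here $(f_l)$ is $\mathcal F_1$-allowable if $j=1$, and $\mathcal F_{n_j}$-admissible if $j\ge2$. The result of the $j$-th operation has *index* $j$. A functional is always taken together with the way it was produced, so that its index is well defined.

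We need only the following properties of the norming set $K\subset c_{00}$.

**(K1)** $K$ is symmetric, contains the unit functionals, lies in the unit ball of $\ell_\infty$, and is closed under restriction to intervals.

**(K2)** Every nonzero $f\in K$ other than a unit functional has an index $j$, and $f=m_j^{-1}\sum f_l$ for an $\mathcal F_{n_j}$-allowable family $(f_l)$ in $K$. We call the $f_l$ the *children* of $f$.

**(K3)** $K$ is closed under the $j$-th operation for $j=1$ and for every even $j$.

**2.1 Theorem.** *If $K$ satisfies* (K1)–(K3), *the completion of $c_{00}$ under $\|x\|=\sup_{f\in K}f(x)$ is arbitrarily distortable. In particular, so is $X_{M(1),u}$.*

Since $m_j^{1/n_j}\le2^{t_j/n_j}\to1$, properties (K1) and (K3) show that Lemma 1.3 and (A) apply to this norm.

**Notation.** An $n$-*family* is a finite set $\Phi$ of nonzero, disjointly supported members of $K$ such that $\{\min\operatorname{supp}f:f\in\Phi\}\in\mathcal G_n$. Put
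$$\Phi(x)=\sum_{f\in\Phi}|f(x)|,\qquad[x]_n=\sup\{\Phi(x):\Phi\text{ is an }n\text{-family}\}.$$
Let $H_j$ consist of the unit functionals and the functionals of index at least $j$.

By (2), if some members of an $n$-family, all of index at most $j$, are replaced by their children, the result is an $(n+n_j)$-family. Also, an $(n+1)$-family with supports starting at $q$ splits into at most $q$ $n$-families. By induction and (K3), $2^{-n}\sum_{f\in\Phi}\pm f\in K$ for every nonempty $n$-family $\Phi$ and all signs. Hence
$$\|x\|\le[x]_n\le2^n\|x\|. \tag{4}$$

**2.2 Lemma.** *For each $n$, every block subspace contains unit vectors $z$, arbitrarily far out, with $[z]_n\le6$.*

*Proof.* By (A), it suffices to show that $[x]_n\le3$ when $x=\sum a_kx_k$ is an $(n+1,2^{-n})$-average with $\|x_k\|\le1$. Let $\Phi$ be an $n$-family. Let $B$ be the set of $k$ such that $\min\operatorname{supp}f\in\operatorname{ran}x_k$ for some $f\in\Phi$. It is $n$-small by (S), so by (4) it contributes at most $1$ to $\sum a_k\Phi(x_k)$.

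If $k\notin B$, the members of $\Phi$ that meet $\operatorname{supp}x_k$ start at distinct points below $\min\operatorname{supp}x_k$. Their restrictions to $\operatorname{ran}x_k$ therefore form an $\mathcal F_1$-allowable family, and $\Phi(x_k)\le2$. $\square$

**2.3 Lemma.** *Let $\Psi$ be an $n$-family, $j\ge2$ and $s\ge0$. There is an $(n+sn_{j-1})$-family $\Phi$ such that, for all $x$,*
$$\Psi(x)\le(\Phi\cap H_j)(x)+2^{-s}\Phi(x).$$

*Proof.* Replace every member outside $H_j$ by its children, and do this $s$ times in all. Each member of $\Psi$ is a combination of its descendants in the final family $\Phi$, with coefficients in $(0,1]$. A member of $\Phi\setminus H_j$ has arisen through $s$ replacements, so its coefficient is at most $2^{-s}$. $\square$

**2.4 Proposition.** *Let $J\ge2$. Every block subspace contains, arbitrarily far out, a vector $x$ such that:*

(a) *$\sum_kz_k^*(x)\ge1/2$ for some $\mathcal F_{n_J}$-admissible family $(z_k^*)$ in $K$ supported in $\operatorname{ran}x$;*

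(b) *$\Phi(x)\le13/m_{J+1}$ for every $(n_J-1)$-family $\Phi\subset H_{J+1}$;*

(c) *$[x]_{t_J+n_{J-1}}\le16/m_J$.*

*Proof.* By Lemma 2.2, choose a normalized block sequence $(z_k)$ in the subspace and integers $J<j_1<j_2<\cdots$ with
$$[z_k]_{2n_{j_k}}\le6,\qquad\|z_k\|_{\ell_1}\le m_{j_{k+1}}/m_{j_k}.$$
Let $x=\sum a_kz_k$ be an $(n_J,1/m_{J+1})$-average. For (a), take $z_k^*\in K$ supported in $\operatorname{ran}z_k$ with $z_k^*(z_k)\ge1/2$.

Every $(n_J-1)$-family $\Phi$ satisfies $\Phi(z_k)\le6$ for all $k$, and so $\Phi(x)\le6$. We claim that
$$\Phi(x)\le13/m_j\qquad\text{if in addition }\Phi\subset H_j,\ j\in\{J,J+1\}. \tag{5}$$
Say that $f\in\Phi$ *matches* $k$ if $f$ meets $\operatorname{supp}z_k$ and either is a unit functional or has index in $(j_k,j_{k+1}]$. A functional matches at most one $k$. By (S), the matched indices form an $(n_J-1)$-small set, so they contribute at most $6/m_{J+1}$ to $\sum a_k\Phi(z_k)$.

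If $k$ is not matched, the members of $\Phi$ that meet $\operatorname{supp}z_k$ are of two kinds.

- Those of index in $[j,j_k]$ have children forming a $2n_{j_k}$-family. They contribute at most $6/m_j$ to $\Phi(z_k)$.
- Those of index greater than $j_{k+1}$ are disjointly supported and have coordinates bounded by $1/m_{j_{k+1}}$. They contribute at most $\|z_k\|_{\ell_1}/m_{j_{k+1}}\le1/m_j$.

This proves (5), and with it (b).

For (c), let $\Psi$ be a $(t_J+n_{J-1})$-family, and apply Lemma 2.3 with $j=J$ and $s=t_J-1$. The resulting family has order $t_J+t_Jn_{J-1}=n_J-1$. By (5), and since $m_J>4$,
$$\Psi(x)\le\frac{13}{m_J}+\frac{2}{m_J^2}\cdot6\le\frac{16}{m_J}.\qquad\square$$

**Proof of Theorem 2.1.** By (4), $[\,\cdot\,]_{n_J}$ is an equivalent norm. Every block subspace contains a vector $z$ with $[z]_{n_J}/\|z\|\le6$, by Lemma 2.2. It also contains a vector $x$ with $[x]_{n_J}/\|x\|\ge m_J/32$, by Proposition 2.4(a) and (c). So this norm distorts every block subspace by at least $m_J/192$. The usual perturbation argument passes to arbitrary infinite dimensional subspaces, and $J$ is arbitrary. $\square$

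## 3. The hereditarily indecomposable space

We recall the space $X$ of [3, Section 3]. Let $\sigma$ be an injection from the finite successive sequences of norming functionals of $X_{M(1),u}$ into the even integers. For odd $p\ge3$, a sequence $(f_1,\dots,f_e)$ is $p$-*special* if it is $\mathcal F_{n_p}$-admissible and each $f_l$ is a unit functional or has index $j_l$, where
$$j_1>2p\ \text{ is even},\qquad j_{l+1}=\sigma(f_1,\dots,f_l).$$
As usual, and as in the proofs of [3], $\sigma$ is taken so that $j_1<j_2<\cdots$ along such sequences.

The norming set $L$ of $X$ is the smallest set that contains the unit functionals, satisfies (K3), and contains the functionals
$$g=\pm m_p^{-1}E(f_1+\dots+f_e),\qquad E=[s,\infty), \tag{6}$$
for all $s$, all odd $p\ge3$ and all $p$-special sequences in $L$. The functional (6) has index $p$, and its children are the nonzero $\pm Ef_l$. By induction on the construction, a nonzero restriction of a member of $L$ to an interval belongs to $L$ and keeps its index. Thus $L$ satisfies (K1)–(K3), and Section 2 applies with $K=L$.

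**3.1 Theorem.** *The space $X$ is hereditarily indecomposable.*

Fix an odd $p\ge3$ and put $\varepsilon=m_p^{-2}$.

**3.2 Lemma.** *Let $J>p$ be even with $t_J\ge2n_p$. In every block subspace there is, arbitrarily far out, a vector $y$ with the following properties. There is $y^*\in L$ of index $J$, supported in $\operatorname{ran}y$, with $y^*(y)=1$. Moreover, for every $2n_p$-family $\Phi$:*

(a) *$\Phi(y)\le32$;*

(b) *$\Phi(y)\le58\varepsilon$ if $\Phi\subset H_{p+1}$ and $\Phi$ has no member of index $J$.*

*Proof.* Take $x$ and $(z_k^*)$ from Proposition 2.4. Put $y^*=m_J^{-1}\sum z_k^*$ and $y=x/y^*(x)$, and note that $1/y^*(x)\le2m_J$. Then $[y]_{t_J+n_{J-1}}\le32$, which gives (a).

In (b), the members of $\Phi\cap H_{J+1}$ contribute at most $26m_J/m_{J+1}\le26\varepsilon$, by Proposition 2.4(b). The other members have indices in $(p,J)$, and their children form a $(t_J+n_{J-1})$-family. They contribute at most $32/m_{p+1}\le32\varepsilon$. $\square$

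**Proof of Theorem 3.1.** Let $U$ and $V$ be block subspaces. Choose an even $J_1>2p$ such that $t_J\ge2n_p$ for all $J\ge J_1$. Inductively, let $(y_k,y_k^*)$ be given by Lemma 3.2 for $J=J_k$, and put $J_{k+1}=\sigma(y_1^*,\dots,y_k^*)$. We take $y_k\in U$ for odd $k$ and $y_k\in V$ for even $k$. We take these vectors so far out that Lemma 1.2 gives an $(n_p,\varepsilon)$-average $\sum_{k=1}^db_ky_k$ with nonincreasing coefficients.

The sequence $(y_1^*,\dots,y_d^*)$ is $p$-special, so $\|\sum b_ky_k\|\ge1/m_p$. We shall show that
$$\|w\|\le123\varepsilon,\qquad\text{where }w=\sum_{k=1}^d(-1)^kb_ky_k. \tag{7}$$
The odd and even parts $u\in U$ and $v\in V$ of the average then satisfy $\|u-v\|\le(123/m_p)\|u+v\|$. Since $p$ is arbitrary, the theorem follows by the usual perturbation argument.

For a $2n_p$-family $\Psi\subset H_{p+1}$, let $B(\Psi)$ be the set of $k\le d$ such that some member of $\Psi$ of index $J_k$ meets $\operatorname{supp}y_k$. Applying Lemma 3.2 to the members that meet each $y_k$, we get
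$$\Psi(w)\le58\varepsilon+32\sum_{k\in B(\Psi)}b_k. \tag{8}$$

Let $f\in L$ be nonzero. Apply Lemma 2.3 to $\{f\}$ with $j=p$ and $s=t_p$. We obtain an $(n_p-1)$-family $\Phi$, and $\Phi(w)\le32$ by Lemma 3.2(a). Hence
$$|f(w)|\le\Phi_0(w)+\Phi_1(w)+32\varepsilon,$$
where $\Phi_0=\Phi\cap H_{p+1}$ and $\Phi_1$ consists of the members of $\Phi$ of index $p$. The $J_k$ are distinct, so $B(\Phi_0)$ is $(n_p-1)$-small by (S). Thus $\Phi_0(w)\le90\varepsilon$ by (8).

Write each $g\in\Phi_1$ in the form (6). Let $r=r(g)\ge0$ be the largest integer, at most $\min\{d,e\}$, such that $f_l=y_l^*$ for all $l\le r$. We estimate the children with $l\le r$ and those with $l>r$ separately.

*The children with $l\le r$.* If there are any, let $k=k(g)$ be the first $l\le r$ with $Ey_l^*\ne0$. Since the coefficients are nonincreasing,
$$\Big|\sum_{l\le r}Ey_l^*(w)\Big|\le b_k\|y_k\|+\Big|\sum_{k<l\le r}(-1)^lb_l\Big|\le33b_k.$$
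The support of $g$ contains $\max\operatorname{supp}y^*_{k(g)}$. As the members of $\Phi_1$ are disjointly supported, the integers $k(g)$ are distinct, and by (S) they form an $(n_p-1)$-small set. These terms therefore add up, over all $g$, to at most $33\varepsilon$.

*The children with $l>r$.* Taken over all $g\in\Phi_1$, these form a $2n_p$-family $\Psi\subset H_{p+1}$. Suppose that such a child $\pm Ef_l$ of $g$ has index $J_k$, where $2\le k\le d$. If $l\ge2$, the injectivity of $\sigma$ gives $(f_1,\dots,f_{l-1})=(y_1^*,\dots,y_{k-1}^*)$, so $l=r(g)+1$. If $l=1$, then again $l=r(g)+1$. Thus each $g$ accounts for at most one element of $B(\Psi)\setminus\{1\}$, and this set is $(n_p-1)$-small by (S). Since also $b_1\le\varepsilon$, inequality (8) gives $\Psi(w)\le122\varepsilon$.

Together these estimates give $\Phi_1(w)\le155\varepsilon/m_p\le\varepsilon$, because $m_p\ge m_3>5^5$. Hence $|f(w)|\le(90+1+32)\varepsilon$, which proves (7). $\square$

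## References

[1] G. Androulakis and E. Odell, *Distorting mixed Tsirelson spaces*, Israel J. Math. 109 (1999).

[2] S. A. Argyros and I. Deliyanni, *Examples of asymptotic $\ell_1$ Banach spaces*, Trans. Amer. Math. Soc. 349 (1997).

[3] S. A. Argyros, I. Deliyanni, D. N. Kutzarova and A. Manoussakis, *Modified mixed Tsirelson spaces*, J. Funct. Anal. 159 (1998). Numbering follows arXiv:math/9704215.

[4] S. A. Argyros, I. Deliyanni and A. Manoussakis, *Distortion and spreading models in modified mixed Tsirelson spaces*, Studia Math. 157 (2003).

[5] S. A. Argyros, S. Mercourakis and A. Tsarpalias, *Convex unconditionality and summability of weakly null sequences*, Israel J. Math. 107 (1998).

[6] W. T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993).

[7] R. C. James, *Uniformly non-square Banach spaces*, Ann. of Math. 80 (1964).

[8] D. Kutzarova and P.-K. Lin, *Remarks about Schlumprecht space*, Proc. Amer. Math. Soc. 128 (2000).

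[9] D. Kutzarova, A. Manoussakis and A. Pelczar-Barwacz, *Isomorphisms and strictly singular operators in mixed Tsirelson spaces*, arXiv:1107.2810.

[10] D. H. Leung and W.-K. Tang, *More mixed Tsirelson spaces that are not isomorphic to their modified versions*, arXiv:math/0601542.

[11] E. Odell, N. Tomczak-Jaegermann and R. Wagner, *Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces*, J. Funct. Anal. 150 (1997).

[12] Th. Schlumprecht, *An arbitrarily distortable Banach space*, Israel J. Math. 76 (1991).
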